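# Coherent backscattering determines the mobility edge and the localization length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the coherent backscattering (CBS) peak in momentum space measures spatial spreading, without diagrammatic, random-phase or scaling assumptions. We treat lattice speckle potentials supplemented by arbitrarily weak Lorentzian site noise. At every energy and time, the width of the peak, defined from its Taylor coefficients, equals the exponential decay rate of the average density. The peak stays smooth at long times if and only if the energy is localized, and its limiting width is then comparable to the inverse localization length. CBS therefore yields the same mobility edge and critical exponent as real-space transport.

---

A wave in a three-dimensional random medium either spreads indefinitely or remains trapped by interference, depending on its energy [1]. The two behaviors are separated by the mobility edge (ME), where the localization length diverges with a critical exponent $\nu$ [2]. Mathematically, the insulating side can be characterized by the boundedness in time of all the moments of a wave packet [3]. With ultracold atoms, the ME has recently been observed directly, using energy-selected clouds [4].

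Momentum space offers another route, which also certifies phase coherence. A plane wave $k_0$ launched in a random potential develops a CBS peak at $-k_0$ [5,6]. Ghosh, Delande, Miniatura and Cherroret [7] argued that its width is the inverse of the distance travelled, and extracted the ME and $\nu$ from simulations. Later work extended this program to ultrasound [8] and to the forward peak [9,10]. To our knowledge, the link between the peak and spatial spreading has always rested on reversed-path diagrams [5,11], on a weak-disorder kinetic limit [12], or on random phases for the eigenstates [10,13]. None of these is controlled at the transition. The peak is a sum of terms of both signs, only one of which is the density. Moreover, a very extended field can have a smooth momentum distribution, as a chirped pulse does.

In this Letter, we establish the link at any disorder strength and in any dimension. We first express the scattered momentum distribution as an intensity correlation, Eq. (8), which makes backscattering an exact maximum. We then turn the estimate of Ref. [7] for the width into an equality, Eq. (11). Finally, we prove that the peak determines the ME and $\nu$, Eq. (18).

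We consider $H=H_0+V$ on $\mathbb Z^d$, where $H_0$ is the nearest-neighbor hopping with amplitude $-1$ and $V=W+v$. Here $W$ is any real stationary random potential whose on-site distribution has an exponential tail. This includes the discretized speckle of Ref. [7], with its long-range correlations. The $v_x$ are Lorentzian variables of half-width $\gamma>0$, independent of each other and of $W$. Below, $|r|$ is the maximum norm. Positive constants $c,C$ may depend on $d$, $\gamma$, the energy $E$ and the law of $W$, but not on time, position or momentum. The exponent $\mu$ depends only on $d$. All three may change from line to line.

The Green function $G=(H-E-ih)^{-1}$ is symmetric. For $0<h\le1+\gamma$ it obeys two standard estimates, which also hold when sites are deleted:

$$|G(x,y)|\le \frac2h e^{-ch|x-y|},\qquad \mathbb E|G(x,y)|^{1/2}\le C. \tag{1}$$

The first holds for every real potential [14]. The second holds whenever the site energies have bounded conditional densities [15].

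Suppose that atoms are fed into the state $|k_0\rangle$ at energy $E$, with an amplitude growing as $e^{t/T}$ until $t=0$. The resulting state is proportional to $G|k_0\rangle$ at $h=\eta\equiv1/T\le1$. This combines propagation for a time $T$ with an energy filter of width $1/T$. Integrating intensities over $E$ gives the exponentially time-averaged plane-wave quench. The momentum distribution and the density propagator are

$$n(k,k_0)=\lim_{\Lambda\to\mathbb Z^d}\frac{\eta}{|\Lambda|}\,\mathbb E\Big|\sum_{x,y\in\Lambda}e^{-ik\cdot x}G(x,y)e^{ik_0\cdot y}\Big|^2,\qquad P(r)=\eta\,\mathbb E|G(r,0)|^2. \tag{2}$$

The average of $G$ over $v$ is $G_0=(H_0+W-E-i\eta-i\gamma)^{-1}$ [16]. We write $n=n_0+n_s$ and $P=P_0+P_s$, where $n_0$ and $P_0$ are obtained by replacing $G$ with $G_0$. The term $n_0$, in general a measure in $k$, carries only a fraction $\eta/(\eta+\gamma)$ of the atoms. For $W=0$ it is the unscattered beam.

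To compute $n_s$, we interpolate between $G$ and $G_0$ by trading noise for absorption. Similar flows are used for random matrices [17], and a Brownian interpolation for Lorentzian potentials was recently studied by Sabot [18]. For $\eta\le h\le\eta+\gamma$, we evaluate $G$ at $\zeta=E+ih$ and let $\mathbb E_h$ denote the average with noise width $g=\gamma+\eta-h$. The dependence on a single site $x$ is

$$G(x_1,x_2)=G^{(x)}(x_1,x_2)+u(x_1)u(x_2)X,\qquad X=G(x,x)=\frac1{v_x-\sigma}. \tag{3}$$

Here $G^{(x)}$ is the Green function with $x$ deleted, and $u=G\delta_x/G(x,x)$. Neither they nor $\sigma$ depend on $v_x$, and $\mathrm{Im}\,\sigma=h\|u\|^2$. Averaging over $v_x$ by residues gives

$$\mathbb EX=\frac{-1}{\sigma+ig},\qquad \mathbb EX^2=(\mathbb EX)^2,\qquad \mathbb E|X|^2=\frac{g+\mathrm{Im}\,\sigma}{\mathrm{Im}\,\sigma\,|\sigma+ig|^2}. \tag{4}$$

With $Y=\mathrm{Im}\,X=|X|^2\,\mathrm{Im}\,\sigma$, it follows that

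$$\frac{g}{|\sigma+ig|^2}\le\mathbb EY\le\frac1g,\qquad \mathrm{Var}\,X=\frac{g}{\mathrm{Im}\,\sigma\,|\sigma+ig|^2}. \tag{5}$$

Now raise the absorption and lower the width by the same amount at site $x$ only. This leaves $G^{(x)}$, $u$ and $\sigma+ig$ unchanged. In the average of a product $GG^*$, only $\mathbb E|X|^2$ varies, at the rate $-\mathbb E|X|^2/\mathrm{Im}\,\sigma$. Summing over sites and setting $\varphi_x=u/\|u\|$, we obtain

$$-\frac{d}{dh}\mathbb E_h[G(x_1,x_2)G^*(x_3,x_4)]=\frac1{h^2}\sum_x\mathbb E_h\big[Y_x\,\varphi_x(x_1)\varphi_x(x_2)\varphi_x^*(x_3)\varphi_x^*(x_4)\big]. \tag{6}$$

In a finite box this is the chain rule. By Eq. (1) applied to $G^{(x)}$, $u$ decays exponentially, uniformly in the potential and the box. The identity therefore extends to $\mathbb Z^d$, and the sums below converge absolutely.

From now on, $u$, $\varphi$, $\sigma$ and $Y$ refer to $x=0$. We define the positive average

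$$\langle F\rangle=\int_\eta^{\eta+\gamma}\frac{\eta\,dh}{h^2}\,\mathbb E_h[Y F(\varphi)]. \tag{7}$$

Integrating Eq. (6) over $h$ and using stationarity yields our first result:

$$n_s(k,k_0)=\langle I(k)I(-k_0)\rangle,\qquad P_s(r)=\langle q(r)\rangle, \tag{8}$$

where $I(k)=|\sum_x\varphi(x)e^{-ik\cdot x}|^2$ and $q(r)=\sum_x|\varphi(x)\varphi(x+r)|^2$. A formula of this type is known for localized eigenstates at infinite time [13]. Equation (8) holds at all times and in every transport regime.

For any lattice symmetry $O$ that preserves the law of $W$, Eq. (8) gives

$$n_s(-k_0,k_0)-n_s(-Ok_0,k_0)=\tfrac12\big\langle[I(-k_0)-I(-Ok_0)]^2\big\rangle\ge0 .$$

No equivalent direction thus receives more atoms than backscattering. The line shape averaged over incident momenta is

$$B(Q)=\int\!\frac{d^dk_0}{(2\pi)^d}\,n_s(Q-k_0,k_0)=\sum_rK(r)e^{-iQ\cdot r},\qquad K(r)=\langle|\Gamma(r)|^2\rangle, \tag{9}$$

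where $\Gamma(r)=\sum_x\varphi(x+r)\varphi^*(x)$. All its Fourier coefficients are nonnegative, so it is maximal at $Q=0$. The random-phase approximation amounts to replacing $|\Gamma(r)|^2$ by a multiple of $q(r)$. We will instead compare their averages rigorously.

We now turn to the width of the peak. Fix a unit vector $e$, let $\partial$ denote derivatives along $e$, and set

$$m_p=\big|\partial_k^p\partial_{k_0}^p n_s\big|_{k=-k_0}=\Big\langle\Big|\sum_r(e\cdot r)^pe^{ik_0\cdot r}\Gamma(r)\Big|^2\Big\rangle,\qquad \frac1\Delta=\limsup_{p\to\infty}\Big[\frac{m_p}{(2p)!}\Big]^{1/2p}. \tag{10}$$

The average of $m_p$ over $k_0$ is $\bar m_p=|\partial^{2p}B(0)|$. The corresponding $\Delta$ is the radius of convergence of the Taylor series of $B$ at the tip. For the fitting function of Ref. [7], a negative power of $1+(k+k_0)^2/\beta$, one has $\Delta=\sqrt\beta$. For a Lorentzian, $\Delta$ is the half width at half maximum.

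Let $\kappa$ be the decay rate of the density, that is, the supremum of the $\kappa'$ for which $P(r)e^{\kappa'|e\cdot r|}$ is bounded. Our second result is that

$$\boxed{\Delta(E,T)=\kappa(E,T)} \tag{11}$$

for all $E$, $T$ and $e$, for each $k_0$ as well as for the average over $k_0$.

The proof requires an upper and a lower bound. For the upper bound, choose a site $x_0$ and split the sum defining $\Gamma(r)$ at $|x-x_0|=|r|^2+|r|$. The Cauchy–Schwarz inequality gives

$$|\Gamma(r)|^2\le C|r|^{2d}q(r)+2\sum_{|x-x_0|>|r|^2}|\varphi(x)|^2 .$$

Averaging over $x_0$ with the weights $|\varphi(x_0)|^2$, we find for $r\ne0$

$$K(r)\le C|r|^{2d}P(r)+2\sum_{|s|>|r|^2}P(s). \tag{12}$$

The lower bound must exclude cancellations in $\Gamma$. In the spirit of Refs. [15,19], we obtain it by varying a few site energies. We restrict $h$ to $h\le\eta+\gamma/2$, so that $g\ge\gamma/2$.

Let $S$ consist of the origin and its $2d$ neighbors $y$. Let $G'$ be the Green function with $S$ deleted, and $\chi_y$ the indicator of the neighbors of $y$ outside $S$. The functions $u_y=\delta_y+G'\chi_y$ solve the Schrödinger equation outside $S$ and do not depend on the potential in $S$. The equations on $S$ give

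$$u=\delta_0+\sum_ya_yu_y,\qquad a=(1-\epsilon M)^{-1}\epsilon\mathbf 1,\qquad \sigma=\zeta-W_0+\sum_ya_y,$$

with $\epsilon=\mathrm{diag}(1/V_y)$ and $M_{yy'}=\zeta\delta_{yy'}+\chi_y\cdot G'\chi_{y'}$. For $r\neq0$ we also have $G(r,0)=\sum_yG(y,0)u_y(r)$. Since $\sum_x|G(x,0)|^2=Y/h$, this implies

$$h|G(r,0)|^2\le Y\,U(r),\qquad U(r)=\sum_y|u_y(r)|^2. \tag{13}$$

Fix $W$ and the noise outside $S$, and take any

$$D\ge1+\gamma+\sum_{x\in S}|W_x|+\|M\|+\sum_y\|u_y\| .$$

On the cube $|\epsilon_y|\le\epsilon_0=1/(2D)$, the quantities $|\det(1-\epsilon M)|$ and $\|u\|$ lie between positive constants. The density of each $\epsilon_y$, namely $(g/\pi)/[(1-\epsilon_yW_y)^2+g^2\epsilon_y^2]$, exceeds $c$. By Eq. (5), the average of $Y$ over $v_0$ exceeds $cD^{-2}$.

Consider $L=\sum_xw(x)\Gamma(x)$, where $w$ is polynomially bounded and $w(0)=0$. It does not depend on $v_0$. The function $\Pi=|\det(1-\epsilon M)|^2\|u\|^2L$ is a polynomial in $\epsilon$ of bounded degree. Its gradient at $\epsilon=0$ has components

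$$F_y=\sum_xw(x)f_y(x),\qquad f_y(x)=u_y(x)+u_y^*(-x).$$

All norms on a finite-dimensional space of polynomials are equivalent, so

$$\int_{\rm cube}|\Pi|^2\,d\epsilon\ge c\,\epsilon_0^{2d+2}|\nabla\Pi(0)|^2 .$$

The average over the noise in $S$ therefore satisfies

$$\mathbb E_S[Y|L|^2]\ge cD^{-2d-4}\sum_y|F_y|^2. \tag{14}$$

We next repeat the construction around a site $r$ with $|r|\ge4$, in the lattice with $S$ deleted, and denote the new quantities by primes. Set $\ell=|r|/\eta$, and let $\Omega$ be the event that $|W_x|\le\ell^2$ on $S$ and on $S+r$. On $\Omega$, we may take $D=C\ell^2$ in both constructions.

By Eq. (3), $u_y$ depends on $v_r$ only through the term $X'\alpha_yu'$, where

$$\alpha_y=\chi_y\cdot u'=\sum_{y'}a'_{y'}\alpha_{yy'},\qquad \alpha_{yy'}=\chi_y\cdot u'_{y'} .$$

Thus $F_y$ is an affine function of $X'$ and $X'^*$. The coefficient of $X'$ is $\alpha_yJ$, with $J=\sum_xw(x)u'(x)$. By Eq. (4), the fluctuations of $X'$ and $X'^*$ are orthogonal. The average of $|F_y|^2$ over $v_r$ is therefore at least $|\alpha_yJ|^2\,\mathrm{Var}\,X'$.

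On the second cube, $\mathrm{Var}\,X'\ge cD^{-3}$ by Eq. (5). The polynomial $\det(1-\epsilon'M')^2\alpha_yJ$ has gradient $w(r)\alpha_{yy'}$ at $\epsilon'=0$. Equivalence of norms then bounds the average of $|F_y|^2$ from below by $cD^{-2d-5}|w(r)|^2\sum_{y'}|\alpha_{yy'}|^2$.

On the other hand, $u_y(r)=\sum_{y'}G'(y',r)\alpha_{yy'}$ for any potential in $S+r$. Together with Eq. (13), this gives $|G(r,0)|^2\le h^{-4}\sum_{y,y'}|\alpha_{yy'}|^2$. Combining these bounds with Eq. (14), we get

$$\mathbb E_h[Y|L|^2]\ge c\,\ell^{-\mu}|w(r)|^2\,\mathbb E_h\big[1_\Omega|G(r,0)|^2\big]. \tag{15}$$

It remains to return to the physical value $h=\eta$. Let $\Lambda$ be the box of radius $\ell^2$. We may drop $1_\Omega$ by the tail assumption on $W$, and replace $G$ with its restriction $G_\Lambda$ by Eq. (1). Both steps cost $O(e^{-c|r|^2/\eta})$.

In Eq. (7), we keep only $h=\eta+s$ with $0\le s\le s_0=\min\{\eta/8,\gamma/(2|\Lambda|)\}$. The joint density of the noise in $\Lambda$ is then at least $(1-s/\gamma)^{|\Lambda|}\ge1/2$ times the physical one.

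For a fixed potential, $\Phi(s)=G_\Lambda(r,0)$ is analytic and bounded by $2/\eta$ in the disk $|s|\le\eta/2$. On $[0,s_0]$, it differs from its Taylor polynomial $\Theta$ of degree $N-1$ by at most $(3/\eta)4^{-N}$. Expanding $\Theta$ in Legendre polynomials gives $|\Theta(0)|^2\le(N^2/s_0)\int_0^{s_0}|\Theta|^2ds$. Hence

$$\int_0^{s_0}|\Phi|^2ds\ge\frac{s_0}{2N^2}|\Phi(0)|^2-\frac{9s_0}{\eta^2}16^{-N}. \tag{16}$$

We choose $N=\lceil|r|^2/\eta\rceil\le2\ell^2$ and note that $s_0\ge c\ell^{-2d}$. Equations (15) and (16) then give, for every $|r|\ge4$,

$$\Big\langle\Big|\sum_xw(x)\Gamma(x)\Big|^2\Big\rangle\ge|w(r)|^2\Big[c\,(\eta/|r|)^{\mu}P(r)-Ce^{-c|r|^2/\eta}\Big]. \tag{17}$$

Equation (11) now follows. At fixed $\eta$, interpolation with Eq. (1) allows us to gain a factor $e^{-\varepsilon|r|}$, for some $\varepsilon>0$, at an arbitrarily small cost in decay rate. Let $A$ denote constants that may depend on $\eta$ and $\kappa'$.

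If $\kappa'<\kappa$, Eq. (12) gives $K(r)\le Ae^{-\kappa'|e\cdot r|-\varepsilon|r|}$. Then

$$\sqrt{m_p}\le\sum_r|e\cdot r|^p\sqrt{K(r)}\le A\,p!\,(2/\kappa')^p .$$

Since $4^pp!^2\le(2p+1)!$, we obtain $\Delta\ge\kappa$.

Conversely, if $\kappa'<\Delta$, the series $\sum_{p\ge1}\kappa'^{2p}m_p/(2p)!$ converges. Applying Eq. (17) to each term shows that $[\cosh(\kappa'e\cdot r)-1]\,|r|^{-\mu}P(r)$ is bounded. Hence $\kappa\ge\Delta$. Both arguments are uniform in $k_0$, so they also apply to $\bar m_p$.

We finally address the transition itself, which requires bounds that are uniform in time. We call $E$ insulating if all the moments of $P$ stay bounded as $T\to\infty$. We define $1/\xi$ as the supremum of the $\kappa'$ for which $\sum_rP(r)e^{\kappa'|r|}$ stays bounded. The limiting CBS width $\Delta_\infty$ is defined in the same way from $K$. Equivalently, it is the largest radius within which the Taylor series of $B$ along the axes stay absolutely bounded. Our third result is

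$$\boxed{\begin{gathered}E\text{ is insulating}\iff\text{every derivative of }B\text{ at }Q=0\text{ stays bounded},\\ 1/\xi\le\Delta_\infty\le C_d/\xi\quad\text{whenever }\xi>\xi_0 ,\end{gathered}} \tag{18}$$

where $C_d$ depends only on $d$, and $\xi_0$ only on $d$ and $\gamma$. The peak thus locates the ME exactly. If $\xi\propto|E-E_c|^{-\nu}$, then $\Delta_\infty$ vanishes with the same exponent $\nu$.

By Eq. (9), bounded derivatives of $B$ are equivalent to bounded moments of $K$. Equation (12) is uniform in $\eta$, so it proves the forward implication and $\Delta_\infty\ge1/\xi$.

For the converse, let $R\ge4$ run over powers of two, and choose thresholds with $0<\delta_R\le1/R$ and $\delta_{2R}\le\delta_R/2$. Define the tail $\tau(R)=\sum_{|r|>R}U(r)$ and the event

$$\mathcal A_R=\{\tau(R)-\tau(2R)>\delta_R/2,\ \ \tau(2R)\le1\}.$$

If $\tau(R)>\delta_R$, then $\mathcal A_{R'}$ occurs for some $R'\ge R$. Indeed, if some shell with $R'\ge R$ has $\tau(R')-\tau(2R')>1/R'$, take the last one, which exists because $U$ decays exponentially. Otherwise $\tau(R)\le1$, and some shell must exceed $\delta_{R'}/2$ because $\sum_{R'\ge R}\delta_{R'}\le2\delta_R$.

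Set $\lambda=\delta_R^{-4d-2}$. We call a configuration regular if $|W_x|\le\lambda$ on $S$ and if, for all $x,x'\notin S$ within distance $2R$ of the origin,

$$|V_x|\le\lambda,\qquad|V_x-V_{-x}|\ge1/\lambda,\qquad|G'(x,x')|\le\lambda .$$

By Eq. (1) and the bounded Lorentzian density, regularity fails with probability at most $CR^{2d}\lambda^{-1/2}\le C\delta_R$. Neither regularity nor $\mathcal A_R$ involves the noise in $S$. When both hold, we may take $D=C\lambda^2$ in Eq. (14).

Adding the Schrödinger equation at $r$ to its complex conjugate at $-r$ gives

$$(V_r-V_{-r}-2ih)\,u_y(r)=\sum_{x\sim r}f_y(x)-(V_{-r}-\zeta^*)f_y(r),$$

where $x\sim r$ runs over the neighbors of $r$. A regular configuration in $\mathcal A_R$ therefore has $\sum_{|x|\ge R}\sum_y|f_y(x)|^2\ge c\lambda^{-4}\delta_R$.

We now sum Eq. (14) over weights $w$ concentrated at single sites $x$ with $|x|\ge R$. Let $\Pr$ denote probability integrated over $\eta\le h\le\eta+\gamma/2$ with the weight $\eta\,dh/h^2$, whose total mass is at most one. We obtain

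$$\Pr(\mathcal A_R)\le C\delta_R+C\delta_R^{-\mu}\sum_{|x|\ge R}K(x). \tag{19}$$

Two points more than $2R$ apart cannot both lie within $R$ of the origin. Using this and Eq. (13),

$$Y\sum_{|r|>2R}q(r)\le2Y\sum_{|r|>R}|\varphi(r)|^2\le2Y\min\{1,\tau(R)\}.$$

The tail $\tau$ does not depend on $v_0$, and the average of $Y$ over $v_0$ is at most $2/\gamma$. By Eq. (1), the remaining range $h>\eta+\gamma/2$ and the term $P_0$ contribute at most $Ce^{-\kappa_0R}$, where $\kappa_0$ depends only on $d$ and $\gamma$. Equations (8) and (19) then give, uniformly in $\eta$,

$$\sum_{|r|>2R}P(r)\le Ce^{-\kappa_0R}+C\sum_{R'\ge R}\Big[\delta_{R'}+\delta_{R'}^{-\mu}\sum_{|x|\ge R'}K(x)\Big]. \tag{20}$$

If all the moments of $K$ are bounded, the choice $\delta_R=R^{-b}$ with arbitrary $b\ge1$ bounds all the moments of $P$. If $\kappa'<\Delta_\infty$, the choice $\delta_R=R^{-1}e^{-\kappa'R/(\mu+1)}$ gives $4/\xi\ge\min\{\kappa_0,\kappa'/(\mu+1)\}$. This proves Eq. (18), with $\xi_0=4/\kappa_0$ and $C_d=4(\mu+1)$.

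The short-time term $n_0$ need not be subtracted from the averaged line shape. Its Fourier coefficients are $\eta\sum_x\mathbb E[G_0(x+r,-r)G_0^*(x,0)]$, and they are bounded by $C\eta e^{-c|r|}$. It therefore affects neither the boundedness of the derivatives nor any width below a fixed threshold set by $d$ and $\gamma$.

These results have definite limits. They require a lattice and $\gamma>0$, and the constants are not uniform as $\gamma\to0$. Because Eqs. (12) and (17) lose power-law factors, they control $\Delta$ but not the contrast, nor the half width of a line of unknown shape. We also do not compute $\nu$ or prove the diffusive and critical spreading laws. Equation (11) shows that whichever law the density decay rate obeys, the CBS width obeys it with the same prefactor.

In conclusion, we have proved that the CBS peak (i) is an exact intensity correlation with a maximum at backscattering, (ii) has a width equal to the decay rate of the average density at every energy and time, and (iii) determines the mobility edge and the critical exponent of the localization length. Reference [7] observed that the CBS length departs from the transfer-matrix length in the insulator, and attributed this to the peak probing the average density. Equation (11) confirms that interpretation, and makes the peak a quantitative measure of spreading at the transition, where perturbation theory fails.
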